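\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A short proof of the decomposition theorem\\ for (theta, wheel)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theta consists of two non-adjacent vertices and three paths between them, any two of which induce a hole. A wheel consists of a hole and a further vertex with three or more neighbors on it. Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c proved that a graph with no induced theta, no induced wheel, no clique cutset and no 2-join is the line graph of a triangle-free chordless graph or a P-graph. We give a short proof of their theorem that relies on no outside result except Menger's theorem. The proof takes place in the incidence graph of vertices and maximal cliques. There, two non-adjacent centers of claws can always be separated by deleting two nodes, and such a separation is a 2-join. So, when there is no 2-join, one clique contains all centers of claws, and removing it leaves a line graph.
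\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and have neither loops nor multiple edges. A \emph{hole} is an induced cycle on four or more vertices.

Consider three paths $S_i=x_i\ldots y_i$ ($i=1,2,3$), each with at least one edge, and call $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$ the \emph{poles}. Suppose that each pole is a single vertex or a triangle, and that the paths are disjoint except at poles that are single vertices. The graph made of the paths and the triangles is a \emph{3-path-configuration} provided that any two of the paths induce a hole in it. It is a \emph{theta}, a \emph{pyramid} or a \emph{prism} according as zero, one or two poles are triangles. A \emph{wheel} is a hole plus one vertex, its \emph{center}, with three or more neighbors in the hole.

A graph \emph{contains} $F$ if it has an induced copy of $F$. It is \emph{(theta, wheel)-free} if it contains no theta and no wheel. This class is the subject of the series~\cite{p1,p2,p3,p4}, whose algorithms for it rest on one decomposition theorem. Here we give a new proof of that theorem.

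\subsection*{The main result and the outline of the paper}

A graph is \emph{chordless} if none of its cycles has a chord. The other terms in the following statement are defined in Section~\ref{sec:statement}.

\begin{theorem}[Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c~\cite{p2}]\label{main}
Every (theta, wheel)-free graph that has no clique cutset and no 2-join is the line graph of a triangle-free chordless graph or a P-graph.
\end{theorem}

To our knowledge, the only earlier proof is the one in~\cite{p2}. It takes the pyramid-free case from~\cite{p1}. In the remaining case it chooses a maximal induced P-graph, classifies the paths that attach to it, thickens it to a maximal system of strips, and classifies attachments once more. This requires many linkage properties of P-graphs and a long case analysis.

A consequence of Theorem~\ref{main} is that the centers of claws of such a graph are pairwise adjacent. We prove this consequence first. Let $\Gamma$ be the incidence graph of the vertices and the maximal cliques. Suppose that two non-adjacent vertices are joined in $\Gamma$ by three internally disjoint paths. We minimize the total length over \emph{all} such pairs of vertices, so that the ends may move. This confines the chords to one clique at each end, and leaves a 3-path-configuration with an extra path, a handle, on each triangle. One rerouting argument excludes it. Menger's theorem then separates any two non-adjacent centers of claws by two nodes of $\Gamma$, which gives a 2-join. P-graphs are needed only at the end, where their defining conditions are checked once. We use no strips, and the pyramid-free case needs no separate treatment.

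Several ingredients come from earlier work, although we prove all of them. Lemma~\ref{hole} and parts (a) and (b) of Lemma~\ref{atom} are forms of the preliminary lemmas of Diot, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c~\cite{p1}. Handles generalize the hats of pyramids of~\cite[Lemma~5.8]{p2}. We recover the special clique from the centers of claws as in the recognition algorithm of~\cite[Lemma~7.1]{p2}, and the fact that wheels enforce conditions (v) and (viii) below is~\cite[Lemma~4.1]{p2}. Building the root of a line graph from its cliques is classical~\cite{krausz,hh}. A much more general situation in which the absence of claw-shaped connections forces a structure like that of a line graph is described by the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{cs}, which we do not use.

Section~\ref{sec:statement} has the definitions behind Theorem~\ref{main}. Section~\ref{sec:atoms} collects elementary facts. Section~\ref{sec:handles} excludes the configurations with handles. Section~\ref{sec:conn} studies the connectivity of $\Gamma$, and Section~\ref{sec:proof} completes the proof.

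\subsection*{Terminology and notation}

We often identify a subgraph with its vertex set. For a set $D$ of vertices of $G$, $G[D]$ is the subgraph it induces, $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$, and $N[D]=D\cup N(D)$. We write $N_F(v)$ for $N(v)\cap F$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. Cliques may be empty, and a clique is \emph{big} if it has three or more vertices. An edge \emph{lies in} a clique if both its ends do. The \emph{diamond} is $K_4$ minus an edge. The \emph{claw} is $K_{1,3}$, and a \emph{claw center} of $G$ is the vertex of degree~3 of some induced claw.

Paths and cycles may have chords unless they are called chordless. The \emph{length} of a path or cycle is its number of edges. The interior of a path $P$ is $P^*$, and $uPv$ is its subpath from $u$ to $v$. The \emph{line graph} $L(R)$ has the edges of $R$ as vertices, two being adjacent when they share an end.

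We use Menger's theorem~\cite{menger} in this form: two distinct non-adjacent vertices of a graph are joined by three internally disjoint paths, unless they can be separated by deleting at most two other vertices.

\section{Statement of the decomposition theorem}\label{sec:statement}

The notions in this section are those of~\cite{p2}, and the conditions are numbered as they are there.

A \emph{clique cutset} of $G$ is a clique $K$ such that $G\sm K$ is disconnected. A \emph{2-join} of $G$ is a partition $(X_1,X_2)$ of $V(G)$ for which there are disjoint non-empty sets $A_i,B_i\subseteq X_i$ ($i=1,2$) such that:
\begin{itemize}
\item the edges between $X_1$ and $X_2$ are exactly the pairs in $A_1\times A_2$ and in $B_1\times B_2$;
\item for $i=1,2$, $|X_i|\ge3$ and $G[X_i]$ has a path from $A_i$ to $B_i$;
\item for $i=1,2$, if $|A_i|=|B_i|=1$, then $G[X_i]$ is not a chordless path.
\end{itemize}

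In a graph $R$, a \emph{leaf} is a vertex of degree~1, a \emph{pendant edge} is an edge at a leaf, and a \emph{branch vertex} has degree 3 or more. Consider a path of positive length whose interior vertices have degree~2 in $R$. It is a \emph{branch} if it joins two branch vertices, and a \emph{limb} if it joins a branch vertex to a leaf. Two branches with the same ends are \emph{parallel}, and so are two limbs with the same branch vertex.

An \emph{attaching vertex} is a branch vertex $x$ that is a cut vertex. The \emph{$x$-petals} are the graphs $R[C\cup\{x\}]$ that are not limbs, where $C$ ranges over the components of $R\sm x$, together with the union of all limbs at $x$ when there are two or more of these.

For $k\ge1$, a \emph{$k$-skeleton} is a graph $R$ with the following properties.
\begin{enumerate}
\item $R$ is connected, triangle-free and chordless, and has three or more pendant edges.
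\item No two branches are parallel.
\item If $u$ is a cut vertex, each component of $R\sm u$ contains a leaf of $R$.
\item If $R\sm\{a,b\}$ is disconnected and one of its components $C$ contains no leaf of $R$, then $R[C\cup\{a,b\}]$ is a chordless path with ends $a$ and $b$.
\item Each edge on a cycle has an end of degree~2.
\item Each pendant edge carries one label from $\{1,\dots,k\}$.
\item All $k$ labels occur, and one of them occurs more than once.
\item The label of a pendant edge incident with a branch vertex occurs only once.
\item If $R$ has no branch, then $k=1$. If $R$ has a branch, then the pendant edges of two parallel limbs have different labels, at least one of which occurs more than once.
\item If $k>1$ and $x$ is an attaching vertex, then at least two labels occur in each $x$-petal; and if $R_0$ is the union of some, but not all, $x$-petals, then some label occurs both in $R_0$ and in $(R\sm R_0)\cup\{x\}$.
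\item If $k=2$, each label occurs more than once.
\end{enumerate}

A \emph{P-graph} is obtained from the line graph of a $k$-skeleton by adding a clique $\{v_1,\dots,v_k\}$, the \emph{special clique}, and joining each $v_i$ to the pendant edges with label~$i$.

\section{Properties of atoms}\label{sec:atoms}

In this paper, an \emph{atom} is a (theta, wheel)-free graph that is not complete and has no clique cutset.

\begin{lemma}\label{hole}
If $H$ is a hole of an atom and $v\notin H$, then $N_H(v)$ is a clique.
\end{lemma}

\begin{proof}
Three or more neighbors give a wheel. Exactly two, if non-adjacent, give a theta.
\end{proof}

\begin{lemma}\label{claw}
Let $a_1,a_2,a_3$ be pairwise non-adjacent neighbors of a vertex $a$ in an atom, and let $P=aa_1\ldots$ be a chordless path. Then $a_2$ or $a_3$ has no neighbor in $P\sm a$.
\end{lemma}

\begin{proof}
Neither $a_2$ nor $a_3$ is on $P$. Suppose that, for $i=2,3$, $a_i$ has a first neighbor $r_i$ on $P\sm a$, say with $r_2\in aPr_3$. Since $r_2,r_3\ne a_1$, the cycle $aPr_3a_3a$ is a hole in which $a_2$ has the non-adjacent neighbors $a$ and $r_2$. This contradicts Lemma~\ref{hole}.
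\end{proof}

\begin{lemma}\label{atom}
Let $G$ be an atom.
\begin{itemize}
\item[(a)] For each vertex $v$, the graph $G\sm N[v]$ is non-empty and connected, and each neighbor of $v$ has a neighbor in it.
\item[(b)] $G$ contains no diamond.
\item[(c)] A claw center $a$ and a vertex $b\notin N[a]$ have at most one common neighbor.
\end{itemize}
\end{lemma}

\begin{proof}
(a) First let $v$ be such that $G\sm N[v]$ has a component $D$. Suppose that $G\sm(N[D]\cup\{v\})$ has a component $D'$. The set $N(D')\subseteq N(D)\cup\{v\}$ separates $D'$ from $D$, so it contains non-adjacent vertices $u,u'$. As $N(D)\subseteq N(v)$, both are in $N(D)$. Chordless paths from $u$ to $u'$ through $D$ and through $D'$ form a hole, and $v$ contradicts Lemma~\ref{hole}. So $N[D]=V(G)\sm\{v\}$, which is (a) for $v$.

Such a $v$ exists because $G$ is not complete. The cutset $N(v)$ is not a clique, so two neighbors of $v$ and a path through $D$ give a hole through $v$. A vertex adjacent to all others would form a wheel with this hole. Hence $G\sm N[v]$ is non-empty for every $v$.

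(b) Let $u,u'$ be non-adjacent common neighbors of adjacent vertices $v,v'$. By (a), $uvu'$ extends to a hole through $G\sm N[v]$. Then $v'$ is the center of a wheel.

(c) Let $a_2,a_3$ be two common neighbors. By (b) they are non-adjacent, and $N(a)$ induces a disjoint union of cliques. There are at least three of these cliques, so some $a_1\in N(a)$ is anticomplete to $\{a_2,a_3\}$. By (a) there is a chordless path $aa_1\ldots b$, contrary to Lemma~\ref{claw}.
\end{proof}

By (b), each edge of an atom lies in exactly one maximal clique, and a vertex outside a maximal clique has at most one neighbor in it. We use these facts without further mention.

\section{Attachments to a 3-path-configuration}\label{sec:handles}

Let $F$ be a 3-path-configuration contained in an atom $G$. For a pole $X$, let $K_X$ be the maximal clique that includes $X$ if $X$ is a triangle, and let $K_X=X$ otherwise. A \emph{handle} on a triangle $X$ of $F$ is a path $M$ of $G$ between two vertices of $X$ such that no edge of $M$ lies in $K_X$, and $M^*$ is disjoint from $X$ and anticomplete to $F\sm X$. Note that $M^*$ may meet $K_X$. We call $F$ \emph{equipped} if a handle can be chosen on each of its triangles so that, when there are two, their interiors are anticomplete. A theta is trivially equipped.

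\begin{lemma}\label{handles}
No atom contains an equipped 3-path-configuration.
\end{lemma}

\begin{proof}
Suppose that an atom $G$ contains one. Choose it, say $F$ with paths $S_i=x_i\ldots y_i$, together with handles of minimum total length. Since $F$ is not a theta, we may assume that $X$ is a triangle, with handle $M$. Let $M'$ be the handle on $Y$ if $F$ is a prism, and empty otherwise. Two pairs of indices from $\{1,2,3\}$ intersect, so we may assume that $x_1$ is an end of $M$ and, for a prism, that $y_1$ is an end of $M'$. We will replace one path of $F$ so that $M$ is shortened or is no longer needed.

\step{The path to be replaced.}
Let $U$ be the set of vertices outside $F\cup K_X$ with no neighbor in $F\sm X$. It includes $M^*\sm K_X$. Let $D$ be the component of $G[U]$ that contains the neighbor of $x_1$ along $M$. Since $K_X$ is not a cutset, there is a vertex $w\in N(D)\sm K_X$. Then $w\notin F$, and $w$ has a neighbor in $F\sm X$. Any two vertices of $F$ are on a common hole of $F$, so $N_F(w)$ is a clique by Lemma~\ref{hole}. Therefore one of the following holds.
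\begin{itemize}
\item $F$ is a prism and $w\in K_Y$. Choose $\ell$ so that $y_\ell$ is not an end of $M'$, and put $y=w$. Here $\ell\neq1$.
\item $w\notin K_Y$ and $N_F(w)\subseteq S_\ell$ for some $\ell$. Put $y=y_\ell$.
\end{itemize}
Let $H$ be the hole formed by the two paths other than $S_\ell$. Let $E$ be the component containing $D$ of the subgraph induced by
\[
\bigl(U\cup\{w\}\cup S_\ell^*\cup (M')^*\bigr)\sm K_Y .
\]
Then $E$ is disjoint from $H\cup K_X\cup K_Y$, and $x_1,y\in N(E)$. Looking at each of the four sets in the union, we see that
\begin{equation}\label{eq:E}
\text{a vertex of $E$ has at most one neighbor in $H$, and it belongs to $X\cup Y$.}
\end{equation}
Also, by Lemma~\ref{hole}, $N_H(v)=X\cap H$ for all $v\in K_X\sm H$, and likewise for $Y$.

\step{The ends of the new path.}
We define non-empty sets $X'\subseteq K_X\cap N(E)$ and $Y'\subseteq K_Y\cap N(E)$.

If $N(E)$ meets $X\cap H$, put $X'=N(E)\cap X\cap H$ and discard $M$. Otherwise $\ell=1$, so $w\notin K_Y$, and $M$ runs from $x_1$ to a vertex of $H$ outside $N[E]$. Let $x'$ be its last vertex in $N[E]$. Then $x'\in M^*$, since the second vertex of $M$ is in $E$. Moreover $x'\in K_X$, for otherwise $x'$ would be in $E$ and its successor in $N[E]$. Put $X'=\{x'\}$ and keep the part of $M$ from $x'$ on.

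If $N(E)$ meets $Y\cap H$, as it does when $F$ is a pyramid, put $Y'=N(E)\cap Y\cap H$ and discard $M'$. Suppose that it does not. If $M'$ meets $N[E]$, traverse $M'$ towards an end in $H$, let $y'$ be its last vertex in $N[E]$, and keep the part from $y'$ on. As above, $y'\in K_Y\sm H$. If $M'$ misses $N[E]$, then $y_\ell$ is not an end of $M'$, by the choice of $\ell$ and $y$; let $y'=y$ and keep all of $M'$. In both cases put $Y'=\{y'\}$.

We claim that $X'$ is anticomplete to $Y'$. If $X'\not\subseteq H$, then $X'\subseteq M^*$ and $Y'\subseteq Y\cup M'$, and the claim holds because $F$ is equipped. If $X'\subseteq H$ and $Y'\not\subseteq H$, it holds because $N_H(y')=Y\cap H$. If both sets are in $H$, an edge between them is a path $S_i=x_iy_i$ with $x_i\in N(E)$. Then $F$ is a prism, since a pyramid with a path of length~1 is a wheel. Let $S_j$ be the other path in $H$. In the connected set $\{x_i,y\}\cup E\cup(S_j\sm x_j)$, take a chordless path from $x_i$ to the neighbor of $x_j$ on $S_j$. Its second vertex $s$ is in $E$. By~\eqref{eq:E}, it passes through $y_j$, and $s,x_j,y_i$ are pairwise non-adjacent neighbors of $x_i$. This contradicts Lemma~\ref{claw}, and proves the claim.

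\step{The new configuration.}
Let $S$ be a shortest path from $X'$ to $Y'$ with interior in $E$. Its ends are distinct and non-adjacent. By~\eqref{eq:E} and the minimality of $S$, every edge between $S^*$ and $H$ is an edge of $S$. Each end of $S$ is on $H$, or forms a triangle with its two neighbors in $H$. So $H\cup S$ induces a 3-path-configuration $F'$, with a triangle at exactly those poles where we kept a path.

The interiors of the kept paths are subsets of $M^*$ and $(M')^*$ that avoid $N[E]$, so they miss $S$ and have no neighbor in $S^*$. They also have no neighbor at the far end of $S$. Indeed $X'\subseteq X\cup M$, and $Y'\subseteq Y\cup M'$ whenever part of $M$ is kept. Thus the kept paths are handles that make $F'$ equipped. Their total length is smaller, since $M$ was shortened or discarded, a contradiction.
\end{proof}

\section{Connectivity of the incidence graph}\label{sec:conn}

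Throughout this section $G$ is an atom. Its \emph{incidence graph} $\Gamma$ is the bipartite graph whose \emph{nodes} are the vertices and the maximal cliques of $G$, with an edge $vQ$ whenever $v\in Q$. Adjacency between two vertices always refers to $G$. We note three facts.
\begin{itemize}
\item Cycles of $\Gamma$ have length at least~8, because each edge of $G$ lies in just one maximal clique, and the three edges of a triangle lie in the same one.
\item A vertex is a claw center if and only if its degree in $\Gamma$ is at least~3.
\item $\Gamma$ is 2-connected. Indeed, $G$ is connected and its maximal cliques have size at least~2. For a vertex $v$, $\Gamma\sm v$ is connected because $G\sm v$ is. Deleting a clique node $Q$ leaves $\Gamma$ connected because $G\sm Q$ is connected, and each $v\in Q$ has a neighbor outside $Q$ (otherwise $Q\sm\{v\}$ is a cutset).
\end{itemize}
The vertices of $G$ on a path or cycle of $\Gamma$ form, in the same order, a path or cycle of $G$. We call it the \emph{trace}.

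\begin{lemma}\label{three}
No two non-adjacent vertices of $G$ are joined by three internally disjoint paths of~$\Gamma$.
\end{lemma}

\begin{proof}
Call the union of three such paths a \emph{linkage}, and suppose that one exists. Among all linkages, whatever their ends, choose $T=P_1\cup P_2\cup P_3$ with the fewest edges. Let the paths run from $a$ to $b$, and let $W=V(T)\cap V(G)$. Since $a$ is a claw center, Lemma~\ref{atom}(c) shows that $a$ and $b$ have at most one common neighbor in $G$. We denote it by $c$; a statement such as $c\in Q$ includes the assertion that $c$ exists.

A \emph{chord} is an edge of $G[W]$ that is not on the trace of any $P_i$. A maximal clique $Q$ is \emph{crowded} if a chord lies in it. A \emph{stray} of a crowded clique $Q$ is a vertex $p\in Q\cap W$ such that $pQ\notin E(T)$. Clique nodes of $T$ have degree~2 in $T$, so each chord in $Q$ has an end that is a stray of $Q$.

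\step{Claim 1.} \emph{Let $p$ be a stray of $Q$. Let $z=Q$ if $Q\in T$, and otherwise let $z$ be any other vertex of $Q\cap W$. Then $p$ and $z$ are interior nodes of different paths of $T$. If $p$ is not adjacent to $a$, then $b\in Q$ in the first case, and $z$ is adjacent to $b$ in the second. The same holds with $a$ and $b$ exchanged.}

\smallskip
Let $J$ be the path $pQ$ or $pQz$, respectively. If $p$ and $z$ are on the same $P_i$, then $pP_iz$ is longer than $J$, as together they form a cycle, and replacing it by $J$ gives a smaller linkage. So say $p\in P_1^*$ and $z\in P_2^*$. The paths
\begin{equation}\label{eq:move}
aP_1p,\qquad aP_2zJp,\qquad aP_3bP_1p
\end{equation}
are internally disjoint. If $p$ is not adjacent to $a$, they form a linkage, so $zP_2b$ is no longer than $J$. This proves Claim~1.

\step{Claim 2.} \emph{If a crowded clique $Q$ contains neither $a$ nor $b$, then $c$ is an end of each chord in $Q$.}

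\smallskip
If $Q\in T$, then by Claim~1 each stray of $Q$ is adjacent to both $a$ and $b$. If $Q\notin T$, then all vertices of $Q\cap W$ are strays. Each of $a,b$ has at most one neighbor in $Q$. Choose $p\in Q\cap W$ non-adjacent to $a$. By Claim~1, every other vertex $z$ of $Q\cap W$ is adjacent to $b$. So $z$ is unique and $p$ is not adjacent to $b$. By Claim~1 again, $z$ is adjacent to $a$. Thus $Q\cap W=\{p,c\}$. This proves Claim~2.

\medskip
Suppose that $b$ is in a crowded clique $Q$ that has a stray $r\ne c$. By Claim~1, $b$ is not a stray, so $bQ\in E(T)$. Since $r$ is adjacent to $b$, it is not adjacent to $a$. By~\eqref{eq:move}, replacing the edge $bQ$ by $rQ$ gives a linkage $T_r$ with ends $a$ and $r$. It has as many edges as $T$, so Claims~1 and~2 apply to it. It has the same chords as $T$, except for those in $Q$.

\step{Claim 3.} \emph{If $Q$ and $C$ are distinct crowded cliques, $b\in Q$ and $a\notin C$, then $c\in Q$. The same holds with $a$ and $b$ exchanged.}

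\smallskip
Suppose not, and let $r$ be a stray of $Q$. Note that $N[b]\cap N[r]=Q$. Let $c'$ be the common neighbor of $a$ and $r$, if any. By Claim~2 for $T$ and for $T_r$, $C$ contains some $u\in\{b,c\}$ and some $u'\in\{r,c'\}$. If $u=b$ or $u'=r$, then $u$ and $u'$ are distinct and both are in $N[b]\cap N[r]$, so $C=Q$, a contradiction. Hence $u=c$ and $u'=c'$. Both are neighbors of $a$ in $C$, so $c=c'\in N[b]\cap N[r]=Q$. This proves Claim~3.

\medskip
Two crowded cliques containing $b$ would both contain $c$, so there is at most one. Let $B$ be this clique if it exists, and let $B=\{b\}$ otherwise. Define $A$ in the same way from $a$. Then $a\notin B$, $b\notin A$, and no vertex other than $c$ is in $A\cap B$.

\step{Claim 4.} \emph{On no $P_i$ does a vertex of $B$ come strictly before a vertex of $A$.}

\smallskip
Suppose that $r\in B$ comes before $r'\in A$ on $P_1$. Both are interior, so $A$ and $B$ are crowded, and $aA,bB\in E(T)$. Since $r$ is not the last interior vertex of $P_1$, it is a stray of $B$. Likewise $r'$ is a stray of $A$. By Claim~1, neither of the nodes $A,B$ is on $P_1$. If both are on the same path, say $P_2$, then replacing $P_1$ and $P_2$ by $aP_1rBb$ and $aAr'P_1b$ gives a smaller linkage. So say $B\in P_2$ and $A\in P_3$. By symmetry we may assume $r\ne c$. Then $A$ and its stray $r'$ are both on the path $aP_3bP_1r$ of $T_r$, contrary to Claim~1. This proves Claim~4.

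\medskip
Let $S_i$ be the part of the trace of $P_i$ from its last vertex $x_i$ in $A$ to its first vertex $y_i$ in $B$. Let $F=G[S_1\cup S_2\cup S_3]$. If an edge of $F$ is on the trace of $P_i$ but not on $S_i$, then it is $ax_i$ or $y_ib$. So every edge of $F$ is on some $S_i$, lies in $A$ or $B$, or is a chord in some other crowded clique. In the last case it is incident with $c$, by Claim~2.

\step{Claim 5.} \emph{$A$ and $B$ are disjoint, and every chord lies in one of them.}

\smallskip
Otherwise $c$ exists and $A\cup B\subseteq N[c]$. This is clear if $A\cap B\neq\emptyset$, and it follows from Claims~2 and~3 if there is another crowded clique. We may assume that $c$ is on neither $P_1$ nor $P_2$. Then $S_1$ and $S_2$ have positive length, and they have length at least~2 if they share $a$ or $b$. By the preceding paragraph they induce a hole. The vertex $c$ is adjacent to $x_1,x_2,y_1,y_2$. These are three or four vertices of the hole, or else they are $a$ and $b$. This contradicts Lemma~\ref{hole}, and proves Claim~5.

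\medskip
Let $Y=\{y_1,y_2,y_3\}$. If $B=\{b\}$, then $Y=\{b\}$. Suppose that $B$ is crowded, say with the node $B$ on $P_3$. Then $y_3\ne b$. Also $B$ has a stray in $P_1^*\cup P_2^*$, so $y_1\neq b$ or $y_2\ne b$. Hence $Y$ is a triangle. Let $M$ be the trace of $y_1P_1bP_2y_2$. No edge of $M$ lies in $B$, since that node is on $P_3$. The set $M^*$ is disjoint from $F\cup A$, so by Claim~5 all its neighbors in $W$ are in $M\cup B$. Thus $M$ is a handle on $Y$.

In the same way, $\{x_1,x_2,x_3\}$ is $\{a\}$ or a triangle with a handle. The interior of that handle misses $B$ and $M$, so when both handles exist their interiors are anticomplete. Finally, any two of the $S_i$ induce a hole, because $A\cap B=\emptyset$, the vertices $a$ and $b$ are non-adjacent, $a$ has at most one neighbor in $B$, and $b$ has at most one in $A$. So $F$ is an equipped 3-path-configuration, contrary to Lemma~\ref{handles}.
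\end{proof}

A \emph{2-separation of $\Gamma$ at $\{s,t\}$} is a pair of edge-disjoint subgraphs, its \emph{sides}, that each have an edge, whose union is $\Gamma$, and whose common nodes are exactly the two nodes $s$ and $t$.

\begin{lemma}\label{join}
If $G$ has no 2-join, then in every 2-separation of $\Gamma$ at $\{s,t\}$ one side is a path from $s$ to $t$.
\end{lemma}

\begin{proof}
Suppose that neither side $\Gamma_1,\Gamma_2$ is such a path. Since $\Gamma$ is 2-connected, each $\Gamma_i$ is connected and its nodes other than $s,t$ have degree at least~2. So $\Gamma_i$ has a cycle $C_i$, which passes through four or more vertices of $G$. Let $V_i$ be the set of vertices of $G$ in $\Gamma_i\sm\{s,t\}$; then $|V_i|\ge2$. Put $\bar s=s$ if $s$ is a clique and $\bar s=\{s\}$ if $s$ is a vertex, and define $\bar t$ likewise. Every edge of $G$ between $V_1$ and $V_2$ lies in $\bar s$ or in $\bar t$.

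No vertex $v$ satisfies $\bar s\cup\bar t\subseteq N[v]$. Otherwise $D=G\sm N[v]$ misses $\bar s\cup\bar t$ and is connected by Lemma~\ref{atom}(a). So $D\subseteq V_1$, say, and $N[D]$ misses $V_2$. But $N[D]=V(G)\sm\{v\}$ by the same lemma, contrary to $|V_2|\ge2$. It follows that:
\begin{itemize}
\item $\bar s$ and $\bar t$ are disjoint;
\item if $s$ is a vertex, it has no neighbor in $\bar t$, and symmetrically for $t$;
\item if $s$ and $t$ are both vertices, they have no common neighbor.
\end{itemize}

Let $X_2=V_2$, $X_1=V(G)\sm V_2$ and $A_1=\bar s\cap X_1$. Let $A_2=s\cap X_2$ if $s$ is a clique, and $A_2=N(s)\cap X_2$ if $s$ is a vertex. Define $B_1,B_2$ from $t$ in the same way. The edges between $X_1$ and $X_2$ are the pairs in $A_1\times A_2$ and $B_1\times B_2$. The three facts above show that $A_i\cap B_i=\emptyset$, and that the trace of a path from $s$ to $t$ in $\Gamma_i$, with $s$ and $t$ removed when $i=2$, is a non-empty path from $A_i$ to $B_i$ in $X_i$.

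The graph $G[X_1]$ includes the trace of $C_1$, so it has at least four vertices and is not a path. Also $|X_2|\ge3$, for otherwise the trace of $C_2$ is a cycle of length~4 through $s$ and $t$, and these are adjacent or have a common neighbor. Lastly, if $C_2$ passes through $s$, then $|A_2|\ge2$, and if it passes through $t$, then $|B_2|\ge 2$. So if $|A_2|=|B_2|=1$, then $G[X_2]$ includes the trace of $C_2$ and is not a path. Hence $(X_1,X_2)$ is a 2-join.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

A complete graph is the line graph of a star. So let $G$ be an atom with no 2-join, let $\Gamma$ be its incidence graph, and let $Z$ be its set of claw centers.

By Lemma~\ref{join}, two nodes of degree at least~3 in $\Gamma$ cannot be separated by deleting two other nodes. By Menger's theorem, if no edge of $\Gamma$ joins them, then three internally disjoint paths do. This has two consequences. First, $Z$ is a clique, by Lemma~\ref{three}. Second:
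\begin{itemize}
\item[$(*)$] if $x,y$ are distinct nodes of degree at least~3 with $xy\notin E(\Gamma)$, and $v$ is a third node, then $\Gamma\sm v$ has a cycle through $x$ and $y$.
\end{itemize}

If $Z$ is non-empty and is included in a big maximal clique, let $K$ be such a clique. Otherwise let $K=Z$. Write $K=\{v_1,\dots,v_k\}$. Then $K$ is a maximal clique exactly when $k\ge2$, and $K=Z$ when $k\le2$.

\step{Claim.} \emph{Every maximal clique $Q\ne K$ that meets $K$ has size~2.}

\smallskip
Suppose that $Q$ is big. By the choice of $K$ we have $k\ge2$, so $Q\cap K$ is a single vertex $v$. Either $Z$ has a vertex other than $v$, or $K$ is big. Apply $(*)$ to $Q$ and that vertex, or to $Q$ and the node $K$. We obtain a cycle of $\Gamma\sm v$ through $Q$ and a vertex of $K$. Let $C$ be a shortest such cycle.

Suppose that the trace of $C$ has a chord $pq$, in a maximal clique $Q'$. We may assume $pQ'\notin E(C)$. Then $p\in Z\sm\{v\}\subseteq K\sm Q$, so $Q'\ne Q$. The edge $pQ'$ if $Q'\in C$, and the path $pQ'q$ otherwise, divides $C$ into two shorter cycles through $p$. One of them contains $Q$, a contradiction. So the trace of $C$ is a hole. It has two vertices in $Q$ and another in $K$, so $v$ is the center of a wheel. This proves the claim.

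\step{The skeleton.}
Each vertex of $G\sm K$ is in exactly two maximal cliques, and we view it as an edge between them. This defines a graph $R$ on the maximal cliques other than $K$, with $L(R)=G\sm K$. It is simple and triangle-free, since cycles of $\Gamma$ have length at least~8. It is connected, since it has no isolated vertex and $K$ is not a cutset. It is chordless, since the edges of a cycle of $R$ form a hole of $G$, in which a chord of the cycle would have four neighbors. If $Z=\emptyset$, then $G=L(R)$ and we are done. So fix $z\in Z$.

By the claim, the leaves of $R$ are the cliques $\{u,v_i\}$ with $u\notin K$. Give the pendant edge $u$ at such a leaf the label $i$. This is well defined, because $u$ has only one neighbor in $K$. Then $G$ arises from $R$ as in the definition of a P-graph, and it remains to show that $R$ is a $k$-skeleton.

The graph $\Gamma$ is obtained from $R$ by subdividing every edge once, joining each $v_i$ to the leaves of the pendant edges with label $i$, and, if $k\ge2$, joining the node $K$ to $v_1,\dots,v_k$. For a subgraph $R_0$ of $R$, let $\widehat{R}_0$ be its subdivision in $\Gamma$.

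\step{Conditions (i), (vi), (vii) and (xi).}
Label $i$ occurs $\deg_\Gamma(v_i)$ times if $k=1$, and $\deg_\Gamma(v_i)-1$ times otherwise. So every label occurs, the label of each vertex of $Z$ occurs at least twice, and there are at least three pendant edges. If $k=2$, then $K=Z$. The rest was shown above.

\step{Conditions (ii), (iii) and (iv).}
If a component of $R\sm u$ contains no leaf of $R$, then $u$ separates it from $z$ in the 2-connected graph $\Gamma$. This proves (iii). Now let $R_0$ be the union of two parallel branches with ends $a,b$, or the graph $R[C\cup\{a,b\}]$ from (iv). Then $\widehat R_0$ is one side of a 2-separation at $\{a,b\}$. The other side is not a path, since $z$ has degree at least~3 in it. By Lemma~\ref{join}, $R_0$ is a path from $a$ to $b$. This proves (ii) and (iv).

\step{Condition (ix).}
Let $R_0$ be the union of two parallel limbs at $x$. Suppose that they have distinct labels $i,j$, each occurring only once. Then $\widehat R_0$ and the nodes $v_i,K,v_j$ form a cycle that is one side of a 2-separation at $\{x,K\}$. In the other side $z$ has degree at least~3, contrary to Lemma~\ref{join}.

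Suppose next that both limbs have label $i$. Then $\widehat R_0$ and $v_i$ form a cycle that is one side of a 2-separation at $\{x,v_i\}$. The other side is a path, so only $x$ and $v_i$ have degree at least~3 in $\Gamma$. Hence $R$ has no branch, $Z=\{v_i\}$, and $K$ is not big, so $k=1$.

Finally, if $R$ has no branch, then it has exactly one branch vertex and any two limbs are parallel. By (vii) two of them have the same label, so $k=1$ as just shown.

\step{Condition (x).}
Let $k\ge2$ and let $x$ be an attaching vertex. By (iii), some label occurs in each $x$-petal. Suppose that only label $i$ occurs in a petal $R_0$. Then $\widehat R_0$, with $v_i$ and the edges from $v_i$ to $\widehat R_0$, is one side of a 2-separation at $\{x,v_i\}$. It is not a path from $x$ to $v_i$, since $R_0$ is not a limb. The other side has a node of degree at least~3, namely $K$ if $k\ge3$, and the other vertex of $K$ if $k=2$. This contradicts Lemma~\ref{join}.

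Now let $R_0$ be a union of some but not all $x$-petals, and suppose that no label occurs both inside and outside $R_0$. Add to $\widehat R_0$ every $v_i$ whose label occurs in $R_0$, with all its edges in $\Gamma$. This gives one side of a 2-separation at $\{x,K\}$. Each side includes a petal, and each petal has two labels, so the node $K$ has degree at least~2 in both sides. This contradicts Lemma~\ref{join}.

\step{Conditions (v) and (viii).}
Call a path $P$ of $R$ \emph{full} if it joins two leaves. Its edges, together with the one or two vertices $v_i$ given by its labels, induce a hole $H_P$ of $G$. If a cycle of $\Gamma$ contains a branch vertex $x$ of $R$ and a vertex of $K$, then following it from $x$ in both directions, up to the first leaves, gives a full path $P_x$ through $x$.

Suppose that an edge $e=xy$ on a cycle of $R$ joins two branch vertices. By $(*)$, $\Gamma\sm e$ has a cycle through $x$ and $y$. It contains a vertex of $K$, since $R$ is chordless. So it gives full paths $P_x$ and $P_y$ that avoid $e$, and these are equal or disjoint. If they are disjoint, join them by a shortest path of the connected graph $R\sm e$. Extend this path along $P_x$ through $x$ to a leaf, and along $P_y$ through $y$ to a leaf. In either case, some full path $P$ contains $x$ and $y$ but not $e$. Then $e$ has four neighbors in $H_P$, a contradiction. This proves (v).

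Suppose that a pendant edge $e$ at a branch vertex $x$ has the same label $i$ as another pendant edge, whose leaf is $f$. By $(*)$, $\Gamma\sm e$ has a cycle through $x$ and $z$, so there is a full path $P_x$ that avoids $e$. Take a shortest path of $R$ from $f$ to $P_x$, which also avoids $e$, and extend it along $P_x$ through $x$ to a leaf. This gives a full path $P$. In $H_P$, the vertex $e$ is adjacent to $v_i$ and to the two edges of $P$ at $x$, a contradiction. This proves (viii).

\medskip
Thus $R$ is a $k$-skeleton and $G$ is a P-graph. \qed

\end{document}
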